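\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\title{Growth and Arrest of the Many-Body Position Variance\\ in an Asymmetric Bosonic Josephson Junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive explicit laws, with rigorous error bounds, for the position variance and the depletion of bosons tunneling in a deep asymmetric double well with a finite-range interaction. The starting point is the full many-body Schr\"odinger equation, with no truncation of the orbital basis. For a suitably prepared condensate the laws hold for times up to a power of the particle number and exponentially long in the inverse tunneling splitting. Both quantities grow quadratically, at a rate set by the energy derivative of the Josephson frequency. We determine the zeros of this rate. When the bias exceeds $1/\sqrt2$ times the splitting, it vanishes at exactly one repulsive coupling if the bosons start in the lower well, and at none if they start in the upper well. This gives a mechanism for the left--right difference found numerically by Haldar and Alon. It also yields special interaction ranges at which the growth is absent.
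\end{abstract}

\section{Introduction}

A Bose--Einstein condensate in a double well, the bosonic Josephson junction (BJJ), is among the simplest systems in which tunneling competes with interactions \cite{Milburn,Raghavan}. For many bosons its density follows mean-field theory. The variance of the many-body position operator need not do so, even in the infinite-particle limit \cite{Klaiman}.

Haldar and Alon computed this variance for finite-range interactions and for tilted traps \cite{HA1,HA2}, and for both together in \cite{HA}. Over about thirty Rabi cycles, with $100$ and $10000$ bosons, they found growing oscillations. The interaction range that gave the fastest growth from the upper well gave the slowest growth from the lower well. They inferred from the two particle numbers that the effect survives as $N\to\infty$. These results are numerical, as is recent work on related interactions \cite{Saha}.

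On the analytical side, fluctuations around a condensate are governed at fixed time by the linearized mean-field flow \cite{CD,BKS,LNS}, and corrections are known to all orders \cite{BPPS}. The general error bounds grow at least exponentially in time, which restricts them to times of order $\log N$. Better bounds exist for dispersing condensates \cite{DL} and, since recently, for a stationary homogeneous one \cite{BBM}. An oscillating trapped condensate belongs to neither class.

Two other results are close to ours. For collective-spin models, semiclassical analysis gives quadratic growth of variances, caused by the dependence of the period on the energy \cite{HK,LP}. For the Gross--Pitaevskii equation in a multiple well, Bambusi and Sacchetti constructed a few-mode manifold that is almost invariant for exponentially long times \cite{BS}. We use the mechanism of the former and the normal-form idea of the latter. Neither controls the $N$-body fluctuations in the continuum.

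In this work we prove the variance law for the continuum BJJ, far beyond logarithmic times. We then show why the two wells behave differently, and that the interaction range can switch the growth off. Section~\ref{System} defines the model, Section~\ref{Results} presents the results, and Section~\ref{Summary} summarizes them. The proofs are in the appendices.

\section{System}\label{System}

We consider $N\ge2$ bosons in a finite one-dimensional box, as in the computations of \cite{HA}, with
\begin{equation}
H=\sum_{j}h_j+\frac{\Lambda}{N-1}\sum_{j<k}W_D(x_j-x_k),\qquad
W_D(r)=\frac1{\sqrt{1+(r/D)^6}} .
\end{equation}
Here $h=-\frac12\partial_x^2+V_T$ and $V_T$ is a tilted double well. Except in Corollary~\ref{cor}, $W_D$ may be replaced by any bounded real even function.

Let $P$ project onto the two lowest levels of $h$, and let $Q=1-P$. We measure energy from the midpoint of these levels, in units such that $QhQ\ge Q$. Let $e_1,e_2$ be real orthonormal eigenvectors of $PxP$ in the range of $P$, with $e_1$ in the initially occupied well. With a suitable choice of their signs,
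\begin{equation}
PhP=\frac\ep2(-\sigma_x+b\,\sigma_z),\qquad PxP=\bar x+\frac\ell2\sigma_z ,\qquad \ep>0 .
\end{equation}
Thus $\ep$ is the tunneling splitting and $|\ell|$ is the distance between the wells. The bias $b$ is positive for a start in the upper (right) well and negative for a start in the lower (left) well. We use the time $\tau=\ep t$. Put $w=\Lambda W_D/\ep$ and
\begin{gather}
w_{ij}=\iint e_i(x)^2w(x-y)e_j(y)^2\,dx\,dy,\nonumber\\
u=\tfrac12(w_{11}+w_{22})-w_{12},\qquad
\eta=\|e_1e_2\|_{L^1}+|w_{11}-w_{22}| .
\end{gather}
We assume $\|w\|_\infty\le M$, $|\ell|\ge1/M$, and $|x|\le M$ in the box. The small parameters are $\ep$ and $\eta$. This is the usual deep-well regime, reached by raising the barrier of a symmetric trap while keeping the tilt and $\Lambda$ proportional to $\ep$. Neither small parameter is tied to $N$. The effective coupling $u=u(D)$ is continuous in $D$ and tends to zero both as $D\to0$ and as $D\to\infty$.

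The normalized mean-field orbital solves
\begin{equation}\label{Hartree}
i\partial_t\phi=(h+\ep\,w*|\phi|^2)\phi,\qquad\phi(0)=\phi_0 .
\end{equation}
Let $q_\phi=1-|\phi\rangle\langle\phi|$. The operator $\cN=\sum_j(q_{\phi})_j$ counts the atoms outside this orbital. We assume that the initial $N$-body state satisfies $\langle\cN^m\rangle\le M_m$ for all $m$, and we write $\nu^2$ for the initial value of $\langle\cN\rangle$. The product state $\phi_0^{\otimes N}$ has $\nu=0$. Our main observable is the variance $\Delta_X^2$ of $X=\sum_jx_j$ under the exact evolution.

The results are expressed through the classical dimer on the Bloch sphere,
\begin{equation}\label{dimer}
\frac{ds}{d\tau}=\nabla E\times s,\qquad E(s)=-s_x+b\,s_z+\frac u2s_z^2 .
\end{equation}
The orbital $e_1$ corresponds to the pole $n=(0,0,1)$. We call $(b,u)$ \emph{regular} if the orbit through $n$ is periodic, that is, not a separatrix. For initial points $s^0$ near $n$ the solution is then $S(\omega(s^0)\tau,s^0)$, where $S$ has least period $2\pi$ in its first argument. The frequency depends on $s^0$ only through $E$. At $s^0=n$ we define
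\begin{equation}
\gamma=\frac{d\omega}{dE},\qquad Z(\vartheta)=S_z(\vartheta,n),\qquad
Y(\vartheta)=-\frac{\partial S_z}{\partial s^0_x}(\vartheta,n),
\end{equation}
and we call $\gamma$ the \emph{shear}. Finally, the intrawell variance is $B(\vartheta)=\|Qx\zeta\|^2$, where $\zeta=P\zeta$ is a normalized orbital with Bloch vector $S(\vartheta,n)$.

\section{Results}\label{Results}

We begin at the mean-field level. For weak coupling, Eq.~(\ref{gamma}) below gives
\begin{equation}\label{weak}
\gamma=\frac{(2b^2-1)\,u}{2(1+b^2)^{3/2}}+O(u^2).
\end{equation}
The leading term is the same for the two wells. It vanishes at $b^2=1/2$, which is the magic angle familiar from magnetic resonance \cite{LG}. Beyond this order the wells differ qualitatively.

\begin{theorem}\label{thm1}
Let $u>0$.
\begin{enumerate}
\item[(a)] If $b\ge1/\sqrt2$, every $u$ is regular and $\gamma>0$.
\item[(b)] If $b<0$, every $u$ is regular except one value $u_s>|b|+2$, and $\gamma>0$ for $u>u_s$.
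\item[(c)] If $-1/\sqrt2\le b<0$, then $\gamma<0$ on $(0,u_s)$.
\item[(d)] If $b<-1/\sqrt2$, then $\gamma$ has exactly one zero $u_*$. It is simple and lies in $(0,|b|)$. The shear is positive on $(0,u_*)$ and negative on $(u_*,u_s)$.
\end{enumerate}
\end{theorem}

The mean-field variance per particle never exceeds $M^2$, whatever the shear. At the many-body level the shear controls the dynamics, as our main result shows.

\begin{theorem}\label{thm2}
Fix $M$, $(M_m)$, $0<\alpha<\frac12$ and a compact set of regular pairs $(b,u)$. There are $c,C>0$, depending only on these data, such that the following holds for $(b,u)$ in this set and $\ep+\eta\le c$.

There exist a normalized orbital $\phi_*$, numbers $\tilde\omega,\tilde\gamma$ and a $2\pi$-periodic function $\tilde Z$, all independent of $N$ and of the initial state, with
\[
\|\phi_*-e_1\|\le C\ep,\qquad
|\tilde\omega-\omega|+|\tilde\gamma-\gamma|+\|\tilde Z-Z\|_{C^2}\le C(\ep+\eta).
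\]
The number $\tilde\gamma$ depends continuously on $w\in L^\infty$. For $\tau\ge0$ put $T=1+\tau$, $\vartheta=\tilde\omega\tau$ and
\begin{gather}
\delta=\|\phi_0-\phi_*\|+e^{-c/\ep},\qquad G=1+|\tilde\gamma|\tau+T^3\delta,\qquad
\mathcal R=T^3\delta+\frac{TG^4}{\sqrt N},\nonumber\\
V(\tau)=B(\vartheta)+\frac{\ell^2}{4}\Big[\omega^2Z'(\vartheta)^2+\big(\tilde\gamma\,\tau\,\tilde Z'(\vartheta)+Y(\vartheta)\big)^2\Big].\label{law}
\end{gather}
Whenever $T^2\delta\le c$ and $TG^3\le N^\alpha$,
\begin{align}
\Big|\frac{\Delta_X}{\sqrt N}-\sqrt{V}\Big|&\le C\big[(\ep+\eta+\nu)(1+\sqrt V)+\mathcal R\big],\label{var}\\
\Big|\langle\cN\rangle^{1/2}-\tfrac12|\tilde\gamma|\,\tau\,|\partial_\vartheta S(\vartheta,n)|\Big|&\le C\big[1+(\ep+\eta+\nu)|\tilde\gamma|\tau+\mathcal R\big].\label{dep}
\end{align}
\end{theorem}

Since $G\le CT$, we have $\mathcal R/T\le C(T^2\delta+T^4/\sqrt N)$. For $\gamma\ne0$ and small $\ep+\eta+\nu$, the depletion and the peaks of the variance therefore grow as $\tau^2$ throughout
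\[
1\ll\tau\ll\min\{\delta^{-1/2},N^{\alpha/4}\}.
\]
The limit $N\to\infty$ can be taken at fixed trap and fixed $\Lambda$. For the bare orbital $\phi_0=e_1$ the law then covers of order $\ep^{-1/2}$ cycles. For the dressed orbital $\phi_*$ it covers exponentially many.

Equation~(\ref{law}) also describes each cycle. We have $Z'(0)=Y(0)=0$ and $Z''(0)=-\omega^{-2}$, so $\tilde Z'$ has a zero at $\vartheta=O(\ep+\eta)$. Hence $V$ returns once per cycle to $B(0)+O(\ep+\eta)$, however high the peaks have become. The factor $\tilde Z'^2$ produces a peak in each half of the cycle. At $u=0$,
\[
Z=\frac{b^2+\cos\vartheta}{1+b^2},\qquad Y=\frac{b(1-\cos\vartheta)}{1+b^2}.
\]
For weak coupling and positive shear, the cross term in (\ref{law}) thus raises the first peak for the lower well and the second peak for the upper well. This is the pattern of unequal subpeaks reported in \cite{HA}.

Combining the two theorems shows that the growth can be removed by tuning the range.

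\begin{corollary}\label{cor}
Fix $M$, $0<\alpha<\frac12$, $|b|>1/\sqrt2$ and $u_2\in(u_*,|b|)$. Suppose $\max_Du(D)>u_2$. If $\ep+\sup_D\eta$ is small enough, there are at least two ranges $D$ with the following properties for all large $N$. In each case the initial state is $\phi_*^{\otimes N}$ for the well in question.
\begin{enumerate}
\item[(a)] From the lower well, $\Delta_X^2/N\le C$ and $\langle\cN\rangle\le C$ for all $T\le\min\{e^{c/(3\ep)},N^\alpha\}$.
\item[(b)] From the upper well, $\langle\cN\rangle$ and the maximum of $\Delta_X^2/N$ over each cycle lie between $\tau^2/C$ and $C\tau^2$, for $C\le T\le\min\{e^{c/(3\ep)},N^{\alpha/4}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u_1=u_*/2$. Since $u(D)\to0$ at both ends, there are two disjoint intervals of $D$ on which $u$ stays in $[u_1,u_2]$ and passes from one endpoint to the other. For the lower well, Theorem~\ref{thm1}(d) and $\tilde\gamma=\gamma+O(\ep+\eta)$ show that $\tilde\gamma$ changes sign on each interval. By continuity it has a zero there. For the upper well, Theorem~\ref{thm1}(a) bounds $\tilde\gamma$ below by a positive constant. Now apply Theorem~\ref{thm2} with a slightly larger $\alpha$. In both cases $T^3\delta\le1$. In (a) we have $G\le2$, and in (b) we have $G\le CT$.
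\end{proof}

We close with an estimate for the trap of \cite{HA}. It is only indicative, because we have not evaluated the constants $c$ and $C$. The tilt $0.01$, the distance $4$ and the Rabi period $102.06$ give $\ep\approx0.047$ and $|b|\approx0.85$, a little above $1/\sqrt2$. The bounds at the end of Appendix~\ref{A} then give $u_*\approx0.2$, while $u(D)\le\Lambda/\ep\approx0.2$. As $D$ approaches the range that maximizes $u$, the lower well approaches the zero of its shear, so its growth slows. The upper well has no such zero. This accounts for the opposite trends observed for the two wells.

\section{Summary}\label{Summary}

We have obtained the position variance and the depletion of an asymmetric BJJ from the full many-body dynamics, in the infinite-particle limit and with error bounds at finite $N$. Their growth is quadratic, and its dependence on the interaction range is governed by the single coupling $u(D)$. Above the sharp threshold $|b|=1/\sqrt2$, the lower well has one coupling at which the shear vanishes. At the corresponding ranges the condensate oscillates with bounded fluctuations, for exponentially long times when $N\to\infty$.

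The results require a sufficiently deep well, and the exponentially long window requires the dressed initial orbital. For nonzero shear we reach times $N^{\beta}$ with any $\beta<1/8$. We do not claim that this exponent is optimal. It cannot exceed $1/2$, because $\Delta_X\le MN$.

\appendix
\section{The shear of the dimer}\label{A}

We prove Theorem~\ref{thm1}. The notation of this appendix is local, and $b\neq0$.

\emph{The period.} Put $y=us_z+b$ and $m=uE+b^2/2$. From $\dot s_z=-s_y$ and $us_x=y^2/2-m$ we get
\[
\dot y^2=R(y)=-\tfrac14y^4+(m-1)y^2+2by+u^2-b^2-m^2 .
\]
At the pole, $y=g:=b+u$, $2m=g^2$ and $R'(g)=-2u\neq0$. For nearby energies let $y_0$ be the simple root near $g$. The classical substitution $\wp=R''(y_0)/24+R'(y_0)/[4(y-y_0)]$ gives $\dot\wp^2=4\wp^3-g_2\wp-g_3$ \cite[\S20.6]{WW}. Here
\[
g_2=j+3a_2^2,\quad g_3=ja_2-a_2^3+\frac{b^2}{16},\quad a_2=\frac{m-1}6,\quad j=\frac{m^2+b^2-u^2}4 .
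\]
In half a period $\wp$ falls from $+\infty$ to the largest real root of the cubic. With $r=1+4(\wp+a_2)$ this gives
\[
\frac\pi\omega=\int_p^\infty\frac{dr}{\sqrt{F(r)}},\qquad F(r)=(r-1)(r^2-2mr+u^2)-b^2r,
\]
where $p$ is the largest real root of $F$. The orbit is periodic exactly when this root is simple. Write $F(p+z)=z(z^2+\beta z+A^2)$ with $A\ge0$.

At the energy of the pole, $F(r)=r^2(r-1)-(gr-u)^2$. Setting $k=g-u/p$, we find $p=1+k^2$, where $k$ is the real solution of largest modulus of
\begin{equation}\label{Uk}
u=U(k):=(k-b)(1+k^{-2}).
\end{equation}
Put $v=b/k-1=-uk/p$ and $a=2k^2-1$. Then $g=k-v/k$ and
\[
\beta=2p+2v-v^2/k^2,\qquad A^2=p(p+2v),\qquad p+2v=k^2U'(k).
\]

Now differentiate with respect to $2m$ at fixed $b,u$, denoting this derivative by $\partial$. Since $\partial F(r)=-r(r-1)$, we have $\partial p=k^2/(p+2v)$. Using $\beta=3p-1-2m$ and $A^2=F'(p)$,
\[
\partial\beta=3\,\partial p-1=\frac{a-2v}{p+2v},\qquad
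\partial A^2=2\beta\,\partial p-(2p-1)=\frac{ap-2v(1+v)}{p+2v}.
\]
Let $I_i=\int_0^\infty z^{i-1/2}(z^2+\beta z+A^2)^{-3/2}dz>0$ for $i=0,1$. Since $d/dE=2u\,\partial$,
\begin{equation}\label{gamma}
\gamma=\frac{u\,\omega^2}{\pi(p+2v)}\Big[(a-2v)I_1+\big(ap-2v(1+v)\big)I_0\Big].
\end{equation}
As $u\to0$ we have $k\to b$, $v\to0$, $\omega^2\to p$ and $pI_0,\,3I_1\to\frac{3\pi}8p^{-3/2}$. This gives (\ref{weak}).

\emph{Part (a).} By (\ref{Uk}), $k>b\ge1/\sqrt2$, so $a>0$ and $-1<v<0$. Also $p+2v=k^2+2b/k-1\ge3b^{2/3}-1>0$. Hence the pair is regular, and both terms in (\ref{gamma}) are positive.

\emph{Part (b).} Let $b<0$. The function $U$ is negative for $k<b$ and increases from $0$ to $\infty$ on $(b,0)$. On $(0,\infty)$ it is strictly convex, with a minimum $u_s>|b|+2$. For $u<u_s$ the only real solution of (\ref{Uk}) is negative. It has $v>0$, so the pair is regular.

For $u\ge u_s$ there are also two positive solutions $k_1\le k_2$. All three solve $k^3-gk^2+k-b=0$. The negative one therefore has modulus $(k_1k_2-1)/(k_1+k_2)<k_1$, and so $k=k_2$. The pair is regular exactly when $U'(k_2)>0$, that is, when $u>u_s$. In that case $v<-1$ and $p>2|v|$. Thus $a=2p-3>|v|-1>0$ and $ap>2v(1+v)$, which gives $\gamma>0$.

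\emph{Part (c).} On $(0,u_s)$ the variable $v>0$ increases with $u$, with positive derivative, and $k^2=b^2/(1+v)^2$. If $b^2\le1/2$ then $a<0$, and both terms in (\ref{gamma}) are negative.

\emph{Part (d).} Now $a$ is initially positive, and $a$ and $p$ decrease with $v$. As long as $2v\le a$, we have $2v(1+v)\le a(1+a/2)<ap$, so $\gamma>0$. At $u=|b|$ we have $g=0$ and $v=k^2$, and the bracket in (\ref{gamma}) equals $-I_1-pI_0<0$. Hence there is a zero in $(0,|b|)$.

For $2v>a$ the bracket is $(2v-a)AI_0(\rho_1-\rho_2)$, where
\[
\rho_1=\frac{a-2v(1+v)/p}{(2v-a)\sqrt{1+2v/p}},\qquad \rho_2=\frac{I_1}{AI_0}>0 .
\]
The numerator of $\rho_1$ decreases and its denominator increases. So $\rho_1$ has negative derivative while it is positive, and never becomes positive again. It remains to show that $\rho_2$ increases with $v$.

The substitution $z=Ae^t$ shows that $1/\rho_2$ is the mean of $\cosh t$ for the weight $(2\cosh t+\beta/A)^{-3/2}$ on $\mathbb R$. The derivative of this mean with respect to $\beta/A$ is
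\[
-\tfrac32\operatorname{Cov}\big(\cosh t,\ (2\cosh t+\beta/A)^{-1}\big)>0 .
\]
On the other hand,
\[
2-\frac\beta A=\frac vA\cdot\frac v{k^2}\cdot\Big[1-\frac{4k^2}{(\sqrt p+\sqrt{p+2v})^2}\Big].
\]
All three factors are positive and increase with $v$, because $v/p$, $v/k^2$ and $p/k^2$ do. Thus $\beta/A$ decreases and $\rho_2$ increases. The zero is therefore unique and simple. It lies between the solutions of $2v=a$ and $2v(1+v)=ap$. \qed

\section{The linearized mean-field flow at long times}\label{B}

Let $\Theta(\tau)=q_{\phi}\,(\partial\phi/\partial\phi_0)\,q_{\phi_0}$ be the linearized flow of (\ref{Hartree}), with the phase removed. It is real-linear. Split any real-linear operator $J$ into its linear and antilinear parts, and put
\[
\tn J=\|J_{\rm lin}\|+\|J_{\rm anti}\|_{\rm HS}.
\]
This norm is submultiplicative. We write $J^{\mathsf T}$ for the adjoint with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$, and define
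\[
\Sigma(\tau)=\|\Theta^{\mathsf T}q_\phi x\phi\| .
\]

\begin{lemma}\label{lemB}
There are $\phi_*,\tilde\omega,\tilde\gamma,\tilde Z$ as in Theorem~\ref{thm2} such that, for $T^2\delta\le c$, we have $\tn\Theta\le CG$ and
\begin{align*}
|\Sigma-\sqrt V|&\le C[(\ep+\eta)(1+\sqrt V)+T^3\delta],\\
\big|\,\|\Theta_{\rm anti}\|_{\rm HS}-\tfrac12|\tilde\gamma|\tau|\partial_\vartheta S|\,\big|&\le C[1+(\ep+\eta)|\tilde\gamma|\tau+T^3\delta].
\end{align*}
\end{lemma}

\emph{Step 1: a class of Hamiltonians.} Consider functions
\[
f(\phi)=\sum_{k\ge1}\langle\phi^{\otimes k},f_k\phi^{\otimes k}\rangle,\qquad
\|f\|_\rho=\sum_kke^{\rho k}\|f_k\|,
\]
where $f_k$ is bounded and self-adjoint on the symmetric $k$-particle space. The flow $i\dot\phi=\nabla f$, with $\nabla=\partial/\partial\bar\phi$, preserves $\|\phi\|$ and commutes with phase rotations. On the ball $\|\phi\|^2\le2$, each derivative of $f$ is bounded by a constant times $\|f\|_1$.

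The antilinear part of the derivative $\mathrm D\nabla f$ has as its kernel the two-particle vector $\sum_kk(k-1)\langle\phi^{\otimes(k-2)}|f_k\phi^{\otimes k}\rangle$. It is therefore Hilbert--Schmidt. It follows that $\mathrm D\nabla f$ is bounded and Lipschitz in the norm $\tn\cdot$, with constants $C\|f\|_1$.

The Poisson bracket of terms of orders $k$ and $l$ has order $k+l-1$. Its kernel is $-ikl$ times the symmetrized commutator of the two kernels, acting with one particle in common. Since $ne^{-\sigma n}\le1/(e\sigma)$, we get for $0<\sigma\le\rho$
\[
\|\{f,\chi\}\|_{\rho-\sigma}\le\frac2{e\sigma}\|f\|_\rho\|\chi\|_\rho .
\]
Applying this $m$ times with losses $\sigma/m$ gives, for $L_\chi=\{\cdot,\chi\}$,
\begin{equation}\label{Lie}
\|L_\chi^mf\|_{\rho-\sigma}\le m!\,(2\|\chi\|_\rho/\sigma)^m\|f\|_\rho .
\end{equation}

\emph{Step 2: normal form.} Let $h_0=QhQ$ and $H_0=\langle\phi,h_0\phi\rangle$. Equation~(\ref{Hartree}) has the Hamiltonian $H_0+f^{(0)}$, where
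\[
f^{(0)}=\langle\phi,PhP\phi\rangle+\frac\ep2\langle\phi^{\otimes2},w\phi^{\otimes2}\rangle,\qquad \|f^{(0)}\|_3\le\mu:=C\ep .
\]
Put $P_k=P^{\otimes k}$ and split $f=f^{\rm d}+f^{\rm o}$, with $f_k^{\rm o}=(1-P_k)f_kP_k+{\rm h.c.}$ Neither part has larger norm than $f$. The operator $h^{(k)}=\sum_{j\le k}(h_0)_j$ vanishes on the range of $P_k$ and is at least $1$ on its complement. Define
\[
\chi_k=-i\,(h^{(k)})^{-1}(1-P_k)f_kP_k+{\rm h.c.}
\]
Then $\|\chi\|_\rho\le\|f^{\rm o}\|_\rho$ and $i[h^{(k)},\chi_k]=f^{\rm o}_k$, that is, $\{H_0,\chi\}=-f^{\rm o}$. The time-one map of $\chi$ turns $H_0+f$ into $H_0+f^{\rm d}+r$, where
\[
r=\sum_{m\ge1}L_\chi^m\Big(\frac f{m!}-\frac{f^{\rm o}}{(m+1)!}\Big).
\]
By (\ref{Lie}), $\|r\|_{\rho-\sigma}\le8\|f\|_\rho\|f^{\rm o}\|_\rho/\sigma$ provided $4\|f^{\rm o}\|_\rho\le\sigma$.

The unboundedness of $h_0$ causes no difficulty. In the interaction picture the change of variables is generated by $\chi\circ e^{-ih_0t}$. This function is continuously differentiable in $t$, with derivative $f^{\rm o}\circ e^{-ih_0t}$. The usual formula for time-dependent canonical maps then involves only bounded vector fields, so it applies to all $L^2$ solutions.

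Make one step with $\sigma=1$, which gives $\|r\|_2\le8\mu^2$. Then make $\lfloor1/(32\mu)\rfloor$ steps with $\sigma=32\mu$. By induction $\|f\|\le2\mu$ throughout, and each of these steps at least halves the bound on the remainder. We arrive at $H_0+f$ with
\begin{equation}\label{NF}
\|f^{\rm d}-(f^{(0)})^{\rm d}\|_1\le C\ep^2,\qquad\|f^{\rm o}\|_1\le\ep\,e^{-2c/\ep}\le\ep\delta^2 .
\end{equation}
The norms $\|\chi\|_1$ of the generators sum to $O(\ep)$. Hence the composite map $\cT$ and its inverse differ from the identity by $O(\ep)$ in $C^2$, and $\tn{\mathrm D\cT^{\pm1}-1}\le C\ep$. For fixed $\mu$ the construction is continuous in $w$. We set $\phi_*=\cT e_1$.

\emph{Step 3: the reduced flow.} Decompose an orbital as $\zeta+\psi$, with $\zeta=P\zeta$ and $\psi=Q\psi$. Each $f_k^{\rm d}$ commutes with $P_k$. So every term of $f^{\rm d}$ that contains $\psi$ also contains $\bar\psi$, and conversely. Thus
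\begin{equation}\label{Taylor}
f^{\rm d}(\zeta+\psi)=f^{\rm d}(\zeta)+\ep\langle\psi,L(\zeta)\psi\rangle+O(\ep\|\psi\|^3),
\end{equation}
with $L(\zeta)$ bounded and self-adjoint. In particular, the range of $P$ is invariant for $H_0+f^{\rm d}$. Let $F_\tau$ be the flow on it.

For normalized $\zeta$ the density is $\frac{1+s_z}2e_1^2+\frac{1-s_z}2e_2^2+s_xe_1e_2$. Together with (\ref{NF}), this shows that $\tilde E=2f^{\rm d}/\ep$ equals $E+{\rm const}+O(\ep+\eta)$ on the Bloch sphere, with any fixed number of derivatives. The orbits of $\tilde E$ near the dimer orbit are therefore periodic. Their frequency $\tilde\omega(s^0)$ and parametrization $\tilde S(\vartheta,s^0)$ are $O(\ep+\eta)$-close to those of the dimer, again with derivatives.

Let $\hat e=\nabla\tilde E/|\nabla\tilde E|$ at $n$. In the coordinates $(s_x,s_y)$ we have $\hat e=(-1,0)+O(\ep+\eta)$. Define $\tilde\omega=\tilde\omega(n)$, and define $\tilde\gamma$ by $\nabla\tilde\omega(n)=\tilde\gamma\hat e$. Then $\tilde\gamma=\gamma+O(\ep+\eta)$, and $\tilde\gamma$ is continuous in $w$. The derivative at $n$ of the flow on the Bloch sphere is
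\begin{equation}\label{theta}
\theta=\tilde\gamma\,\tau\;\partial_\vartheta\tilde S\otimes\hat e+\partial_{s^0}\tilde S ,
\end{equation}
and the last term is bounded.

The same periodicity holds for $\|\zeta\|$ near $1$, and after one period $\zeta$ returns up to a phase. Locally, therefore, $F_\tau(\zeta)=e^{i\kappa(\zeta)\tau}\Gamma(\tilde\omega(\zeta)\tau,\zeta)$, with $\kappa,\Gamma$ smooth and $\Gamma$ periodic in its first argument. On a fixed neighborhood of the orbit of $e_1$ and its phase rotations, this gives
\begin{equation}\label{DF}
\|\mathrm DF_\tau\|\le CT,\qquad\|\mathrm D^2F_\tau\|\le CT^2 .
\end{equation}

\emph{Step 4: the true orbit.} Write $\hat\phi=\cT^{-1}\phi=\zeta+\psi$. Initially $\|\hat\phi-e_1\|\le C\delta$. By (\ref{NF}) and (\ref{Taylor}),
\[
i\partial_\tau\psi=\big(h_0/\ep+L(\zeta)\big)\psi+O(\|\psi\|^2+\delta^2),
\]
and $\zeta$ obeys the reduced equation with an error of the same size. The linear evolution of $\psi$ is unitary, so a continuity argument gives $\|\psi\|\le C\delta$ when $T\delta\le c$. Differentiating $F_{\tau-\tau'}(\zeta(\tau'))$ in $\tau'$ and using (\ref{DF}), we get
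\[
\|\zeta(\tau)-F_\tau(\zeta(0))\|\le CT^2\delta^2\le C\delta .
\]
Hence $\|\hat\phi-F_\tau(\zeta(0))\|\le C\delta$ and $\|\hat\phi-F_\tau(e_1)\|\le CT\delta$. The last bound keeps $\zeta$ in the neighborhood where (\ref{DF}) holds.

Let $J$ be the linearized propagator of $H_0+f$ along $\hat\phi$. Let $J_0$ be that of $H_0+f^{\rm d}$ along $F_\tau(\zeta(0))$. By (\ref{Taylor}), $J_0$ is the direct sum of $\mathrm DF$ and a complex-linear unitary $\mathcal U$ on the range of $Q$. So $\tn{J_0}\le CT$ between any two times in $[0,\tau]$. By Step~1 the two generators, in the time $\tau$, differ by $O(\delta)$ in $\tn\cdot$. Duhamel's formula gives
\[
\sup\tn{J-J_0}\le CT^2\delta\,\sup\tn J .
\]
For $T^2\delta\le c$ it follows that $\tn J\le CT$ and $\tn{J-J_0}\le CT^3\delta$.

Replacing $\zeta(0)$ by $e_1$ in $\mathrm DF_\tau$ costs $CT^2\delta$. So does replacing $\hat\phi$ by $F_\tau(e_1)$ in the projectors. Thus
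\begin{equation}\label{hatTheta}
\hat\Theta:=q_{\hat\phi(\tau)}Jq_{\hat\phi(0)}=\theta\oplus\mathcal U+O(T^3\delta)
\end{equation}
in $\tn\cdot$. The map $\cT$ preserves norms and commutes with phases. The chain rule therefore gives
\begin{equation}\label{chain}
\Theta=q_\phi\,\mathrm D\cT(\hat\phi)\;\hat\Theta\;\mathrm D\cT^{-1}(\phi_0)\,q_{\phi_0},
\end{equation}
so $\tn{\Theta-\hat\Theta}\le C\ep\tn{\hat\Theta}$. A real rank-one map between complex lines has an antilinear part of half its norm. With (\ref{theta}) and (\ref{hatTheta}), this proves the claims on $\tn\Theta$ and $\Theta_{\rm anti}$.

\emph{Step 5: the observable.} Let $\tilde x(\varphi)=\langle\cT\varphi,x\,\cT\varphi\rangle$, and define $\tilde Z$ by
\[
\tilde x(\tilde S(\vartheta,n))=\bar x+\tfrac\ell2\tilde Z(\vartheta).
\]
Then $\|\tilde Z-Z\|_{C^2}\le C(\ep+\eta)$. By (\ref{chain}), $\Sigma=(1+O(\ep))\|\hat\Theta^{\mathsf T}\nabla\tilde x(\hat\phi)\|$. A displacement $\xi\perp\zeta$ in the range of $P$ moves the Bloch vector by $2\|\xi\|$ and changes $\tilde x$ by $2\operatorname{Re}\langle\nabla\tilde x,\xi\rangle$. So by (\ref{hatTheta}), up to an error $O(T^3\delta)$, the last norm equals
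\[
\Big(\|Q\nabla\tilde x(F_\tau e_1)\|^2+\big|\nabla_{s^0}\,\tilde x\big(\tilde S(\tilde\omega(s^0)\tau,s^0)\big)\big|_{s^0=n}^2\Big)^{1/2}.
\]
The first norm is $\sqrt{B(\vartheta)}+O(\ep+\eta)$. For the second term, note that the velocity of (\ref{dimer}) at $n$ is $(0,1,0)$. Shifting $s_y^0$ is thus a time translation, and $\nabla_{s^0}S_z=(-Y,\omega Z')$. Let $\hat e^\perp=(0,1)+O(\ep+\eta)$ be the unit normal to $\hat e$. The gradient is then
\[
\frac\ell2\Big[(\tilde\gamma\tau\tilde Z'+Y)\,\hat e+\omega Z'\,\hat e^\perp\Big]+O(\ep+\eta),
\]
uniformly in $\tau$. This proves the claim on $\Sigma$. \qed

\section{Convergence of the many-body dynamics}\label{C}

Theorem~\ref{thm2} follows from Lemma~\ref{lemB} and the next lemma, applied with $K=CG$.

\begin{lemma}
Suppose $\tn\Theta\le K$ on $[0,\tau]$, with $K\ge1$, and $\lambda:=TK^3/\sqrt N\le CN^{\alpha-1/2}$. Then
\[
\Big|\frac{\Delta_X}{\sqrt N}-\Sigma\Big|\le C(\nu\Sigma+K\lambda),\qquad
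\big|\langle\cN\rangle^{1/2}-\|\Theta_{\rm anti}\|_{\rm HS}\big|\le CK(\nu+\lambda).
\]
\end{lemma}

We expand around the Bogoliubov dynamics, as in \cite{GV,BPPS}. To keep the generator polynomial, we use a version of the Dyson--Maleev representation \cite{DM}.

\emph{Step 1: the generator.} Apply to every particle the inverse of the propagator of $h+\ep w*|\phi|^2$. In this frame the condensate orbital stays equal to $\phi_0$. Up to a phase, the state obeys
\begin{equation}\label{frame}
i\partial_\tau\Psi=\frac1{N-1}\sum_{j<k}v^{(jk)}(\tau)\Psi .
\end{equation}
Here $v$ is the transform to this frame of
\[
w(x-y)-(w*|\phi|^2)(x)-(w*|\phi|^2)(y)+\langle\phi,(w*|\phi|^2)\phi\rangle .
\]
Thus $\|v\|\le4M$. In an orthonormal basis whose element $0$ is $\phi_0$, we have $v_{m0,p0}=0$ for all $m,p\ge0$.

Let $\Omega$ be the vacuum of the Fock space over $\phi_0^\perp$. Map this space to the $N$-body space by
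\[
\cE\,a^*(g_1)\cdots a^*(g_k)\Omega=\prod_{j=1}^k\frac{a^*(g_j)a_0}{\sqrt N}\;\phi_0^{\otimes N}.
\]
On the $k$-particle sector, $\cE$ is $c_k$ times an isometry onto the subspace $\cN=k$. Here $c_k^2=\prod_{j<k}(1-j/N)$, and $\cE$ vanishes for $k>N$. Hence
\begin{equation}\label{ck}
\|\cE\|\le1,\qquad0\le1-c_k\le k/\sqrt N,\qquad c_k^2\ge\tfrac12\quad(k\le\sqrt N).
\end{equation}
We also write $\cN$ for the number operator on the Fock space. For $m,p\ne0$ the commutation relations give
\begin{align*}
a_m^*a_0\,\cE&=\sqrt N\,\cE a_m^*,&a_0^*a_p\,\cE&=N^{-1/2}\cE(N-\cN)a_p,\\
a_m^*a_p\,\cE&=\cE a_m^*a_p,&a_0^*a_0\,\cE&=\cE(N-\cN).
\end{align*}
The generator of (\ref{frame}), composed with $\cE$, is therefore $\cE\mathcal L$, where
\begin{align*}
(N-1)\mathcal L={}&(N-\cN)A_1+NA_2+N^{-1}(N-\cN)(N-\cN-1)A_2^*\\
&+\sqrt NA_3+N^{-1/2}(N-\cN)A_3^*+A_4 .
\end{align*}
With all summation indices nonzero,
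\begin{align*}
A_1&=\sum v_{m0,0p}\,a_m^*a_p,&A_2&=\tfrac12\sum v_{mn,00}\,a_m^*a_n^*,\\
A_3&=\sum v_{mn,p0}\,a_m^*a_n^*a_p,&A_4&=\tfrac12\sum v_{mn,pr}\,a_m^*a_n^*a_ra_p .
\end{align*}
So $\mathcal L=A_1+A_2+A_2^*+R$, with $R=\sum_{j=3}^6N^{1-j/2}R_j$. Each $R_j$ has degree at most $j$ in $a,a^*$. Writing $\|\Phi\|_{(m)}=\|(\cN+1)^m\Phi\|$, the boundedness of $v$ gives $\|R_j\Phi\|\le C\|\Phi\|_{(j/2)}$.

\emph{Step 2: the interaction picture.} Let $U$ be the unitary propagator of $A_1+A_2+A_2^*$ \cite{LNS,BPPS}. Its Heisenberg equation is
\[
i\partial_\tau a_m=\sum_p v_{m0,0p}a_p+\sum_n v_{mn,00}a_n^* ,
\]
which is the projected linearization of (\ref{Hartree}) in the present frame. With $\Xi(g)=a(g)+a^*(g)$, it follows that
\[
U^*\Xi(g)U=\Xi(\Theta^{\mathsf T}g),\qquad\|\cN^{1/2}U\Omega\|=\|\Theta_{\rm anti}\|_{\rm HS}.
\]
The operator $U^*\cN U$ is quadratic. Its constant term, the operator norm of its $a^*a$ kernel and the Hilbert--Schmidt norm of its pair kernel are all at most $CK^2$. It changes $\cN$ by at most two. Taking powers and interpolating gives
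\begin{equation}\label{mom}
\|U\Phi\|_{(m)}\le C_mK^{2m}\|\Phi\|_{(m)},\qquad m\ge0 .
\end{equation}
In particular $\|U^*R_jU\Phi\|\le CK^j\|\Phi\|_{(j/2)}$.

Moreover, $U^*R_jU$ changes $\cN$ by at most $j$, because conjugation by $U$ is linear on $a,a^*$. This is immediate for kernels involving finitely many modes, and extends to general kernels by strong convergence. Combining the two facts and using $K\le C\sqrt N$, we obtain
\begin{equation}\label{Rbound}
\|U^*RU\Phi\|_{(m)}\le C_mK^3N^{-1/2}\|\Phi\|_{(m+3)} .
\end{equation}

\emph{Step 3: the expansion.} Discard the part of $\Psi(0)$ with $\cN>\sqrt N$, whose norm is at most $\sqrt{M_4}/N$. By (\ref{ck}), the rest equals $\cE\Phi_0$ with $\|\Phi_0\|_{(m)}\le C_m$. After a choice of phase, $\|\Phi_0-\Omega\|_{(1/2)}\le C\nu$. Define
\[
\Phi_k(\tau)=-i\int_0^\tau U^*RU\,\Phi_{k-1}\,d\tau',\qquad\Phi=\sum_{k<k_0}\Phi_k .
\]
By (\ref{Rbound}), $\|\Phi_k\|_{(m)}\le C_{k,m}\lambda^k$. The vector $\cE U\Phi$ solves (\ref{frame}) up to the residual $\cE RU\Phi_{k_0-1}$. Since the exact evolution is unitary,
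\[
\|\Psi-\cE U\Phi\|\le C(\lambda^{k_0}+N^{-1}).
\]
Choose $k_0$ with $(k_0-1)(\frac12-\alpha)\ge\frac12$. Then
\begin{equation}\label{approx}
\|\Psi-\cE U\Phi\|\le\frac{C\lambda}{\sqrt N},\qquad\|\Phi-\Omega\|_{(1/2)}\le C(\nu+\lambda),\qquad\|\Phi\|_{(m)}\le C_m .
\end{equation}

\emph{Step 4: variance and depletion.} Put $x_c=x-\langle\phi,x\phi\rangle$, $X_c=N^{-1/2}\sum_j(x_c)_j$ and $g=q_\phi x\phi$, all transformed to the present frame. Then $\|X_c\|\le2M\sqrt N$ and
\[
X_c\,\cE=\cE\Big[\Xi(g)-\frac{\cN a(g)}N+\frac1{\sqrt N}\sum_{m,p\ne0}(x_c)_{mp}\,a_m^*a_p\Big].
\]
By (\ref{mom}), the last two terms applied to $U\Phi$ have norm $O(\lambda)$. Also
\[
\|\Xi(g)U(\Phi-\Omega)\|\le2\Sigma\,\|\Phi-\Omega\|_{(1/2)},\qquad \Sigma\le CK .
\]
So (\ref{approx}) gives
\[
X_c\Psi=\cE\,\Xi(g)U\Omega+O(\nu\Sigma+K\lambda),\qquad\Psi=\cE U\Omega+O(\nu+\lambda).
\]
We have $\|\Xi(g)U\Omega\|=\Sigma$. By (\ref{ck}) and (\ref{mom}), applying $\cE$ changes this norm by at most $CK^3/\sqrt N$. Hence $\|X_c\Psi\|=\Sigma+O(\nu\Sigma+K\lambda)$.

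The vectors $\cE U\Omega$ and $\cE\,\Xi(g)U\Omega$ are orthogonal, since they contain only even and only odd values of $\cN$, respectively. Therefore $\langle X_c\rangle=O(\nu\Sigma+K\lambda)$. The first claim now follows from
\[
\big|\Delta_X/\sqrt N-\|X_c\Psi\|\big|\le|\langle X_c\rangle| .
\]

For the second claim, use $\cN\le N$ on the $N$-body space and $\cN\cE=\cE\cN$. Equations (\ref{mom}) and (\ref{approx}) give
\[
\cN^{1/2}\Psi=\cE\cN^{1/2}U\Omega+O\big(K(\nu+\lambda)\big).
\]
Removing $\cE$ again changes the norm by at most $CK^3/\sqrt N$. \qed

\end{document}
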